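\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\def\e{\varepsilon}

\begin{document}

\title{Periods of genus two curves, the twist condition in the Lagrange problem, and concave toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar Lagrange problem, in which a particle is attracted by two fixed centres and is subject to a centrifugal force directed away from their midpoint. We prove that, below an explicit energy, the rotation number has a nonzero derivative at every torus of motions around one centre. We apply this to show that, below the first critical value, the regularized component of the energy level around each centre bounds a concave toric domain. This holds for all positive masses and all strengths of the centrifugal force; for two centres, concavity was previously known only in the absence of that force. We also determine the Gromov width of these domains. We conclude with a low energy formula which shows that the assumptions on the signs of the forces cannot be dropped.
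\end{abstract}

\tableofcontents

\section{Introduction}
\label{sect_introduction}

The Lagrange problem is the Hamiltonian system
\begin{equation}
\label{H}
H(q,p)=\frac{|p|^2}{2}+V(q),\qquad V(q)=-\frac{m_1}{|q-1|}-\frac{m_2}{|q+1|}-\frac{\e}{2}|q|^2,\qquad q\in\mathbb C\setminus\{\pm1\}.
\end{equation}
It is separable in elliptic coordinates \cite{Lagrange, Hilt}. For $\e=0$ it is the Euler problem of two fixed centres. For $m_1=m_2=4\e$ it is the restricted three-body problem with equal masses from which the Coriolis force has been removed. At low energy, a particle starting near one of the centres remains there, and the corresponding component of the energy level becomes, after regularization, the boundary of a toric domain in $\mathbb R^4$. We ask whether this toric domain is concave. In dynamical terms, this is the question whether the rotation number is strictly monotone, in a prescribed direction, along the entire family of invariant tori. In terms of algebraic curves, it is an inequality between the logarithmic derivatives of periods of two different curves of genus two.

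Concave toric domains form one of the few classes of domains whose symplectic embeddings are well understood \cite{CCFHR, CG}. Frauenfelder \cite{Fra} proved that the bounded component of the Stark problem bounds such a domain. Further examples were found by Takeuchi and Zhao \cite{TZ} among systems of Stark type, and the rotating Kepler problem was considered by Mohebbi \cite{Moh}. For the Euler problem, the monotonicity of the rotation number was conjectured by Dullin and Montgomery \cite{DM} and proved by Pinzari \cite{Pin}; this gives concavity for $\e=0$. The Lagrange problem was studied from this point of view by Tang \cite{Tang}, who showed that, in certain ranges of the parameters, it gives rise to monotone toric domains. It is also shown in \cite{Tang} that the domain is convex if $\e=0$ and $-m_1\leq m_2\leq0$. Monotonicity of a toric domain says that the boundary of its moment image has negative slope. The sign of the curvature of this boundary for $\e>0$ has, to our knowledge, remained undetermined.

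We show that the domain is concave for all $m_1>0$, $m_2\geq0$, $\e>0$ and for all energies below those at which the component opens towards the other centre or towards infinity (Theorem \ref{thm_concave}). The underlying twist inequality (Theorem \ref{thm_twist}) holds in the larger range of energies $c<-(m_1+m_2+\e)/2$.

The proof for $\e=0$ in \cite{Pin} relies on the equality of the two real periods of an elliptic curve, which reflects the periodicity of Kepler orbits. In genus two this equality fails. We replace it by a decomposition of the period into two positive integrals, both taken along a one-parameter deformation of the curve. One of them is even in the mass parameter and is governed by the cubic resolvent of a quartic. The other is due to a branch point which escapes to infinity as $\e\to0$. The logarithmic derivatives of the two integrands are rational in the branch points, and they turn out to be similarly ordered. Chebyshev's integral inequality then gives the result.

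\section{The Lagrange problem and its hyperelliptic curves}
\label{sect_curves}

Until Section \ref{sect_signs} we assume that
\begin{equation}
\label{signs}
m_1>0,\qquad m_2\geq0,\qquad \e>0.
\end{equation}
We study motions of energy $c$ around the centre $q=1$. The other centre is treated by exchanging the masses. Two values of the energy play a role:
\begin{equation}
\label{energies}
c_*=\min\Big\{\sup_{-1<q<1}V(q),\ \max_{q>1}V(q)\Big\},\qquad c_0=-\frac{m_1+m_2+\e}{2}.
\end{equation}
If $m_2>0$, the two numbers in the braces are the critical values of $H$ at the collinear equilibria on either side of $q=1$. In particular, every energy below the first critical value of $H$ is below $c_*$.

Put $q=\cosh(\mu+{\rm i}\nu)$ with $\mu\in\mathbb R$ and $|\nu|<\pi$, and denote $x=\cosh\mu$, $y=\cos\nu$. Since $q-1=2\sinh^2\frac{\mu+{\rm i}\nu}{2}$, this is the Levi-Civita double covering at $q=1$, up to a conformal change of the variable. We have
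\[
|q-1|=x-y,\qquad |q+1|=x+y,\qquad |q|^2=x^2+y^2-1,\qquad |dq|^2=(x^2-y^2)(d\mu^2+d\nu^2).
\]
Let us introduce the quartic polynomial
\begin{equation}
\label{F}
F(z)=F(z;h,b,k)=(z^2-1)^2-h(z^2-1)+bz+k
\end{equation}
and the constants
\begin{equation}
\label{hb}
h=-1-\frac{2c}{\e},\qquad b_\pm=\frac{2(m_2\pm m_1)}{\e}.
\end{equation}
Note that $b_-<b_+$ and $|b_-|\leq b_+$, and that $c<c_0$ is equivalent to $b_+<2h$. The regularized Hamiltonian $K=(x^2-y^2)(H-c)$ takes the form
\begin{equation}
\label{K}
K=\frac12\Big(p_\mu^2-\e F(x;h,b_+,k)\Big)+\frac12\Big(p_\nu^2+\e F(y;h,b_-,k)\Big),
\end{equation}
where $k$ is arbitrary and cancels out. Thus each orbit on the level $K=0$ satisfies, for some constant $k$,
\begin{equation}
\label{separated}
p_\mu^2=\e F(\cosh\mu;h,b_+,k),\qquad p_\nu^2=-\e F(\cos\nu;h,b_-,k).
\end{equation}
In the variables $x$ and $y$, the two motions take place on real ovals of the curves
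\begin{equation}
\label{curves}
w^2=(z^2-1)F(z;h,b_\pm,k),
\end{equation}
which generically have genus two.

\subsection{Satellite tori}

Consider a regular invariant torus on which both $\mu$ and $\nu$ oscillate about zero. Such a torus is called a {\it satellite torus}; it is of type $S$ in the notation of \cite{DM}. The right hand sides of \eqref{separated} are then positive at $\mu=0$ and $\nu=0$ and change sign at the turning points. Since $F(1)=b+k$, the constant $k$ of a satellite torus satisfies the following definition.

\begin{definition}
\label{def_satellite}
For a given energy $c$, a number $k\in[-b_+,-b_-]$ is called a satellite value if there exist $\xi>1$ and $\zeta\in(-1,1)$ such that
\begin{equation}
\label{xizeta}
F(\xi;h,b_+,k)<0<F(\zeta;h,b_-,k).
\end{equation}
\end{definition}

The endpoints $k=-b_+$ and $k=-b_-$ correspond to the collinear collision orbits $\mu\equiv0$ and $\nu\equiv0$.

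\begin{lemma}
\label{lemma_subcritical}
If $c<c_*$, then every $k\in[-b_+,-b_-]$ is a satellite value, and $c<c_0$.
\end{lemma}
{\it Proof.} Choose $\xi>1$ and $\zeta\in(-1,1)$ with $V(\xi)>c$ and $V(\zeta)>c$. By \eqref{K},
\[
(x^2-y^2)(V-c)=\frac\e2\big(F(y;h,b_-,k)-F(x;h,b_+,k)\big).
\]
Taking $(x,y,k)=(\xi,1,-b_-)$ and $(x,y,k)=(1,\zeta,-b_+)$, we get
\[
F(\xi;h,b_+,-b_-)<0<F(\zeta;h,b_-,-b_+).
\]
As $F$ increases with $k$, this gives \eqref{xizeta} for all $k\in[-b_+,-b_-]$. Now write
\[
F(z;h,b_+,-b_+)=(z-1)\gamma(z),\qquad \gamma(z)=(z+1)(z^2-1-h)+b_+ .
\]
The left hand side is negative at $\xi$. It is positive at $|\zeta|$, because $b_+|\zeta|\geq b_-\zeta$. Hence $\gamma(|\zeta|)<0$ and $\gamma(\xi)<0$. The polynomial $\gamma$ is convex on $[0,\infty)$, so $\gamma(1)=b_+-2h<0$. $\Box$

\subsection{Admissible quartics}

To compare the two curves \eqref{curves}, we let the coefficient $b$ vary as well.

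\begin{definition}
\label{def_admissible}
A triple $(h,b,k)\in\mathbb R^3$ is called weakly admissible if
\[
|b|<2h,\qquad k>-2h,\qquad F(\xi;h,|b|,k)<0\quad\mbox{for some }\xi>1.
\]
It is called admissible if, in addition, $F(\zeta;h,b,k)>0$ for some $\zeta\in(-1,1)$.
\end{definition}

\begin{lemma}
\label{lemma_roots}
\begin{itemize}
\item[(i)] For a weakly admissible triple, $F'$ has three simple zeros $s_1<-1<s_2<1<s_3$, and $F$ has a unique zero $z_4$ in $(s_3,\infty)$. For an admissible triple, $F$ has four simple zeros, and
\[
z_1<s_1<z_2<s_2<z_3<s_3<z_4 .
\]
\item[(ii)] Both sets of triples are open and are preserved by $b\mapsto-b$ and by $h\mapsto h+t$ with $t\geq0$. Weak admissibility is also preserved when $|b|$ decreases.
\item[(iii)] If $c<c_0$ and $k$ is a satellite value, then $(h,b,k)$ is admissible whenever $|b_-|\leq|b|\leq b_+$.
\end{itemize}
\end{lemma}
{\it Proof.} (i) The zeros of the cubic $F'$ are located by $F'(-1)=2h+b>0$ and $F'(1)=b-2h<0$. We have $F(\pm\xi;h,b,k)\leq F(\xi;h,|b|,k)<0$, so the local minima $F(s_1)$ and $F(s_3)$ are negative. For an admissible triple, the local maximum $F(s_2)$ is positive.

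(ii) This follows from $F(z;h,-b,k)=F(-z;h,b,k)$, from $F(z;h+t,b,k)=F(z;h,b,k)-t(z^2-1)$, and from the fact that $F(\xi;h,|b|,k)$ increases with $|b|$.

(iii) We have $|b|\leq b_+<2h$ and $k\geq-b_+>-2h$. With $\xi$ and $\zeta$ from \eqref{xizeta},
\[
F(\xi;h,|b|,k)\leq F(\xi;h,b_+,k)<0,\qquad F(|\zeta|;h,|b|,k)\geq F(\zeta;h,b_-,k)>0 .
\]
Thus $(h,|b|,k)$ is admissible, and so is $(h,b,k)$ by (ii). $\Box$

\section{Periods of the separated motions}
\label{sect_periods}

Let $(h,b,k)$ be admissible. On the interval $(s_2,s_3)$, which contains both $1$ and $z_3$, we have $F'<0$. Therefore $z_3-1$ has the sign of $F(1)=b+k$, and $(z^2-1)F(z)>0$ strictly between $1$ and $z_3$. For $b+k\neq0$ we define
\begin{equation}
\label{T}
T(h,b,k)=\left|\int_1^{z_3}\frac{dz}{\sqrt{(z^2-1)F(z)}}\right| .
\end{equation}
Let $c<c_0$ and let $k\in(-b_+,-b_-)$ be a satellite value. By Lemma \ref{lemma_roots}, equations \eqref{separated} define a satellite torus, whose turning points are $x=z_3(h,b_+,k)$ and $y=z_3(h,b_-,k)$. Under the flow of $K$, the periods of $\mu$ and $\nu$ are $4\e^{-1/2}T(h,b_+,k)$ and $4\e^{-1/2}T(h,b_-,k)$. The {\it rotation number} of the torus is
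\begin{equation}
\label{W}
W(k)=\frac{T(h,b_-,k)}{T(h,b_+,k)} .
\end{equation}

We associate with the two largest zeros of $F$ the positive functions
\begin{equation}
\label{rho}
\rho_3(h,b,k)=-\frac1{F'(z_3)},\qquad \rho_4(h,b,k)=\frac1{F'(z_4)} .
\end{equation}
The first is defined for admissible triples and the second for weakly admissible ones.

\begin{proposition}
\label{prop_Abel}
For an admissible triple with $b+k\neq0$,
\begin{equation}
\label{Abel}
T(h,b,k)=\int_0^\infty\rho_3(h+t,b,k)\,\frac{dt}{\sqrt t}.
\end{equation}
\end{proposition}
{\it Proof.} The function $z(t)=z_3(h+t,b,k)$ is defined for all $t\geq0$ by Lemma \ref{lemma_roots}. It satisfies
\begin{equation}
\label{zt}
F(z(t);h,b,k)=t\,\big(z(t)^2-1\big),\qquad \frac{dz}{dt}=-(z^2-1)\,\rho_3(h+t,b,k).
\end{equation}
We have $z(t)>-1$, and $z(t)-1$ has the sign of $b+k$. Hence $z(t)$ moves strictly monotonically from $z_3$ towards $1$. It tends to $1$, because the left hand side of the first equation in \eqref{zt} stays bounded. By the same equation, the square root in \eqref{T} equals $\sqrt t\,|z^2-1|$ at $z=z(t)$. The substitution $z=z(t)$ now gives \eqref{Abel}. $\Box$

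\begin{remark}
For $\e=0$ the quartic is replaced by a quadratic polynomial, and $\rho_3^{-2}$ is its discriminant. After a fractional linear change of $t$, formula \eqref{Abel} then becomes the expression for the periods of the Euler problem obtained by a different argument in \cite{Pin}.
\end{remark}

We need the behaviour of the integrands as $t\to\infty$. The equation $F(z;h+t,b,k)/t=0$ has the simple root $z=1$ at $1/t=0$. After the substitution $z=\sqrt t\,\omega$, the equation $F(z;h+t,b,k)/t^2=0$ becomes $\omega^4-\omega^2+O(1/t)=0$. Its coefficients are polynomial in $t^{-1/2}$, and it has the simple root $\omega=1$ at $t^{-1/2}=0$. By the implicit function theorem, at the triple $(h+t,b,k)$ we have
\begin{equation}
\label{asymptotics}
z_3=1+O(t^{-1}),\qquad z_4=\sqrt t+O(t^{-1/2}),\qquad \rho_3=\frac{a_3}{t},\qquad \rho_4=\frac{a_4}{t^{3/2}},
\end{equation}
where $a_3$ and $a_4$ are analytic in $(t^{-1/2},h,b,k)$ and equal $1/2$ at $t^{-1/2}=0$. This justifies all the differentiations under the integral sign below. It also shows that \eqref{Abel} extends $T$ smoothly to $b+k=0$. Thus, for $c<c_0$, the function $W$ is defined and smooth near every satellite value, including the two endpoints.

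We now split the period into two parts:
\begin{equation}
\label{split}
T=E+R,\qquad E=\int_0^\infty\sigma(h+t,b,k)\frac{dt}{\sqrt t},\qquad R=\int_0^\infty\rho_4(h+t,b,k)\frac{dt}{\sqrt t},
\end{equation}
where $\sigma=\rho_3-\rho_4$. The function $R$ is defined for all weakly admissible triples. This will allow us to pass from $-b$ to $b$, although the zeros $z_2$ and $z_3$ may become complex on the way.

\section{Variation of the branch points}
\label{sect_variation}

A simple zero $z_j$ of the polynomial \eqref{F} depends on the coefficients according to
\begin{equation}
\label{zder}
\partial_kz_j=-\frac1{F'(z_j)},\qquad \partial_bz_j=-\frac{z_j}{F'(z_j)},\qquad \partial_hz_j=\frac{z_j^2-1}{F'(z_j)} .
\end{equation}
Here and below, $\partial_h,\partial_b,\partial_k$ are derivatives of functions of $(h,b,k)$, and a prime is the derivative in $z$. In this section we use \eqref{zder} to find the signs of the logarithmic derivatives of $\rho_4$ and $\sigma$.

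\subsection{The outer branch point}

\begin{proposition}
\label{prop_outer}
On the set of weakly admissible triples, the functions $\partial_b\log\rho_4$ and $\partial_k\log\rho_4$ are positive and strictly decreasing in $h$. Moreover, $\partial_k\partial_b\log\rho_4>0$.
\end{proposition}
{\it Proof.} Write $z=z_4>1$ and
\[
X=z^2-1,\qquad P=F'(z)=4zX-2hz+b>0,\qquad U=zF''(z)-F'(z)=8z^3-b .
\]
We start with three inequalities. Since $b<2h$, we have $0<P<4zX-b(z-1)$. Thus $b<4z(z+1)$, and
\begin{equation}
\label{in1}
U>4z(2z+1)(z-1)>0 .
\end{equation}
Using $b<2h$ again, together with $h>0$, we get
\begin{equation}
\label{in2}
XU-2z^2P=4hz^3-b(3z^2-1)>2h(z-1)^2(2z+1)>0 .
\end{equation}
Finally, $F(z)=0$ means that $hX-bz=X^2+k$. As $k>-2h$, this gives
\begin{equation}
\label{in3}
L:=\frac{XU-(z^2+1)P}{2z}=2X^2+h(z^2+1)-bz=3X^2+k+2h>3X^2 .
\end{equation}

From \eqref{zder} and $F''(z)=(P+U)/z$ we obtain
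\[
\partial_kP=-\frac{P+U}{zP},\qquad \partial_bP=1-\frac{zF''(z)}{P}=-\frac UP,\qquad \partial_hP=-2z+\frac{XF''(z)}{P}=\frac{2L}{P}.
\]
Since $\rho_4=1/P$, it follows that
\begin{equation}
\label{logrho}
\partial_b\log\rho_4=\frac U{P^2},\qquad \partial_k\log\rho_4=\frac1z\left(\frac1P+\frac U{P^2}\right).
\end{equation}
Both expressions are positive by \eqref{in1}. By \eqref{in2} and \eqref{in3},
\[
\partial_h\frac U{P^2}=\frac{4\,(6z^2XP-UL)}{P^4}<\frac{4U\,(3X^2-L)}{P^4}<0 .
\]
As $z$ and $P$ increase with $h$, both expressions in \eqref{logrho} are strictly decreasing in $h$.

It remains to consider
\[
\partial_k\frac U{P^2}=\frac{2\,\big(U(P+U)-12z^3P\big)}{zP^4}.
\]
Inequality \eqref{in2} gives $P+U>P(3z^2-1)/X$. Combining this with \eqref{in1}, we find
\[
U(P+U)-12z^3P>\frac{4zP}{z+1}\Big((2z+1)(3z^2-1)-3z^2(z+1)\Big)=\frac{4zP}{z+1}\,(3z^3-2z-1)>0 .
\]
$\Box$

\subsection{The sum of two branch points}

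By \eqref{zder} and \eqref{rho}, we have $\sigma=\partial_k(z_3+z_4)$. The square of $z_3+z_4$ is a root of the cubic resolvent of $F$, and we use it as the main variable.

\begin{proposition}
\label{prop_even}
On the set of admissible triples, $\sigma$ is positive and even in $b$. For $b>0$, the functions $\partial_b\log\sigma$ and $\partial_k\log\sigma$ are negative and strictly increasing in $h$, and $\partial_k\partial_b\log\sigma>0$.
\end{proposition}
{\it Proof.} With $g(z)=(z-z_1)(z-z_2)$ we have $0<g(z_3)<g(z_4)$, and so
\[
\sigma=\frac1{z_4-z_3}\left(\frac1{g(z_3)}-\frac1{g(z_4)}\right)>0 .
\]
The four zeros of $F$ add up to zero, and $b\mapsto-b$ replaces $z_j$ by $-z_{5-j}$. Thus $z_3+z_4$ is positive and even in $b$, and $\sigma$ is even as well.

Put $u=(z_3+z_4)^2$. Comparing coefficients in $F=(z^2-\sqrt u\,z+z_3z_4)(z^2+\sqrt u\,z+z_1z_2)$, we get
\[
z_3z_4+z_1z_2=u-h-2,\qquad \sqrt u\,(z_3z_4-z_1z_2)=b,\qquad z_1z_2z_3z_4=1+h+k .
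\]
Elimination of the two products gives the resolvent equation
\begin{equation}
\label{resolvent}
(u-h)^2-4u-\frac{b^2}u=4k .
\end{equation}
Let us denote
\[
\Lambda=u-h-2+\frac{b^2}{2u^2},\qquad D=1-\frac{b^2}{u^3}.
\]
Differentiation of \eqref{resolvent} in $k$ gives $\Lambda\,\partial_ku=2$. Since $\partial_ku=2\sqrt u\,\sigma>0$, we have $\Lambda>0$. Differentiating \eqref{resolvent} in $b$ and $h$ as well, we obtain
\begin{equation}
\label{uder}
\sigma=\frac1{\sqrt u\,\Lambda},\qquad \partial_ku=\frac2\Lambda,\qquad \partial_bu=\frac b{u\Lambda},\qquad \partial_hu=\frac{u-h}\Lambda .
\end{equation}

We claim that $u>h$. The equality $u=h$ cannot occur at an admissible triple, since it would give $\Lambda=-2+b^2/(2h^2)<0$. Along the ray $(h+t,b,k)$ we have $u=t+2\sqrt t+O(1)$ by \eqref{asymptotics}, and this exceeds $h+t$ for large $t$. The claim follows by continuity along the ray.

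Therefore the quantities
\[
v=\frac{u-h}u,\qquad \theta=\frac{b^2}{4u^2},\qquad J=2-2\theta(1+2v)
\]
satisfy $0<v<1$ and $0\leq\theta<h^2/u^2=(1-v)^2$. Consequently,
\begin{equation}
\label{J}
J>2-2(1-v)^2(1+2v)=2v^2(3-2v)>6v^2(1-v)^2>6v^2\theta .
\end{equation}
Since $\Lambda=vu-2+2\theta$ and $D=1-4\theta/u$, we also have
\begin{equation}
\label{D}
D=\frac{\Lambda+J}{vu}>0 .
\end{equation}
Formulas \eqref{uder} and \eqref{D} give
\begin{equation}
\label{Lder}
\partial_k\Lambda=\frac{2D}\Lambda,\qquad \partial_b\Lambda=\frac{bD}{u\Lambda}+\frac b{u^2},\qquad \partial_h\Lambda=\frac J\Lambda,\qquad
\partial_kD=\frac{24\theta}{u^2\Lambda},\qquad \partial_hD=\frac{12\theta v}{u\Lambda}.
\end{equation}
In particular, $u$ and $\Lambda$ have positive derivatives in both $h$ and $k$.

The function $D/\Lambda^2$ has negative derivatives in both $h$ and $k$. Indeed, \eqref{D} implies $D>\Lambda/(vu)$ and $D^2\geq4\Lambda J/(vu)^2$. Together with \eqref{J}, this yields
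\begin{align*}
\partial_h\frac D{\Lambda^2}&=\frac{12\theta v}{u\Lambda^3}-\frac{2DJ}{\Lambda^4}<\frac{2\,(6v^2\theta-J)}{vu\Lambda^3}<0,\\
\partial_k\frac D{\Lambda^2}&=\frac{24\theta}{u^2\Lambda^3}-\frac{4D^2}{\Lambda^4}\leq\frac{4\,(6v^2\theta-4J)}{v^2u^2\Lambda^3}<0 .
\end{align*}
Finally, \eqref{uder} and \eqref{Lder} give
\[
-\partial_k\log\sigma=\frac1{u\Lambda}+\frac{2D}{\Lambda^2},\qquad
-\partial_b\log\sigma=\frac b{2u}\left(\frac3{u\Lambda}+\frac{2D}{\Lambda^2}\right).
\]
For $b>0$, both right hand sides are positive and have negative derivatives in $h$ and in $k$. This proves the remaining statements. $\Box$

\section{Monotonicity of the rotation number}
\label{sect_twist}

We now combine the two propositions of Section \ref{sect_variation} to obtain the twist condition.

\begin{theorem}
\label{thm_twist}
Let $m_1>0$, $m_2\geq0$, $\e>0$ and $c<-(m_1+m_2+\e)/2$. Then the rotation number \eqref{W} of the Lagrange problem \eqref{H} satisfies
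\[
\frac{dW}{dk}<0
\]
at every satellite value $k$. In particular, if $c<c_*$, this inequality holds on the entire closed interval $[-b_+,-b_-]$.
\end{theorem}

\begin{corollary}
\label{cor_tori}
Under the assumptions of Theorem \ref{thm_twist}, every satellite torus is isoenergetically nondegenerate. For a fixed energy, there is at most one satellite torus around the centre $q=1$ with a given rotation number.
\end{corollary}
{\it Proof.} For two degrees of freedom, isoenergetic nondegeneracy means that the ratio of the frequencies has a nonzero derivative along the family of tori in the energy level. The satellite values form an interval, since $F$ increases with $k$. By Theorem \ref{thm_twist}, $W$ is strictly decreasing on this interval. $\Box$

\medskip

The proof of Theorem \ref{thm_twist} rests on the following lemma.

\begin{lemma}
\label{lemma_mixed}
\begin{itemize}
\item[(i)] For weakly admissible triples, $\partial_bR>0$, $\partial_kR>0$ and $\partial_b\partial_k\log R>0$.
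\item[(ii)] For admissible triples with $b>0$, we have $\partial_b\partial_k\log T>0$.
\item[(iii)] For admissible triples with $b>0$, we have $\partial_k\log T(h,b,k)>\partial_k\log T(h,-b,k)$.
\end{itemize}
\end{lemma}
{\it Proof.} We use the identity behind Chebyshev's integral inequality \cite{HLP}. Let $G(b,k)=\int\varphi(s;b,k)\,dm(s)$ with $\varphi>0$, where the positive measure $m$ does not depend on $b$ and $k$. Put $\alpha=\partial_b\log\varphi$ and $\beta=\partial_k\log\varphi$, and consider the probability measure $d\pi=\varphi\,dm/G$. Differentiation under the integral sign gives
\begin{equation}
\label{covariance}
\partial_b\partial_k\log G=\int\partial_b\partial_k\log\varphi\,d\pi
+\frac12\iint\big(\alpha(s)-\alpha(s')\big)\big(\beta(s)-\beta(s')\big)\,d\pi(s)\,d\pi(s').
\end{equation}
In both cases below, $\alpha$, $\beta$ and $\partial_b\partial_k\log\varphi$ are bounded functions of $s$ by \eqref{asymptotics}.

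(i) Take $dm=dt/\sqrt t$ on $(0,\infty)$ and $\varphi=\rho_4(h+t,b,k)$, so that $G=R$. By Proposition \ref{prop_outer}, $\alpha$ and $\beta$ are positive, which gives $\partial_bR>0$ and $\partial_kR>0$. Both are decreasing in $t$, so the double integral in \eqref{covariance} is nonnegative. The first integral is positive by the same proposition.

(ii) Take the disjoint union of two copies of $(0,\infty)$, each with the measure $dt/\sqrt t$. Let $\varphi=\sigma(h+t,b,k)$ on the first copy and $\varphi=\rho_4(h+t,b,k)$ on the second. Then $G=T$ by \eqref{split}. The first integral in \eqref{covariance} is positive by Propositions \ref{prop_outer} and \ref{prop_even}.

The integrand of the double integral is nonnegative for every pair $s,s'$. If both points lie in the first copy, this holds because $\alpha$ and $\beta$ are both increasing there. If both lie in the second copy, it holds because $\alpha$ and $\beta$ are both decreasing there. If the points lie in different copies, it holds because $\alpha$ and $\beta$ are negative on the first copy and positive on the second.

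(iii) By Proposition \ref{prop_even}, the function $E$ is positive and even in $b$, and $\partial_k\log E<0$. We write
\begin{equation}
\label{mixture}
\partial_k\log T=\partial_k\log E+\frac R{E+R}\,\big(\partial_k\log R-\partial_k\log E\big).
\end{equation}
The segment joining $(h,-b,k)$ to $(h,b,k)$ consists of weakly admissible triples. By (i), the quantities $R$ and $\partial_k\log R$ are positive, and they are strictly larger at $b$ than at $-b$. The quantities $E$ and $\partial_k\log E$ are the same at these two points. Hence both factors of the last term in \eqref{mixture} are positive and are strictly larger at $b$ than at $-b$. $\Box$

\medskip

{\it Proof of Theorem \ref{thm_twist}.} Let $k$ be a satellite value. By Lemma \ref{lemma_roots}(iii), the function
\[
\lambda(b)=\partial_k\log T(h,b,k)
\]
is defined for $|b_-|\leq|b|\leq b_+$, and by \eqref{W},
\[
\frac{d}{dk}\log W=\lambda(b_-)-\lambda(b_+).
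\]
By Lemma \ref{lemma_mixed}(ii), $\lambda$ is strictly increasing on $[\,|b_-|,b_+]$. If $b_-\geq0$, then $\lambda(b_-)<\lambda(b_+)$ because $b_-<b_+$. If $b_-<0$, then Lemma \ref{lemma_mixed}(iii) gives $\lambda(b_-)<\lambda(|b_-|)\leq\lambda(b_+)$. Thus $dW/dk<0$ in both cases. The last statement of the theorem follows from Lemma \ref{lemma_subcritical}. $\Box$

\begin{example}
\label{ex_rtbp}
Let $m_1=m_2=4$ and $\e=1$. This is the restricted three-body problem with equal masses and without the Coriolis force. Here $b_+=16$, $b_-=0$ and $c_0=-9/2$. Let us check that there are no satellite values for $c\geq c_0$, that is, for $h\leq8$.

A satellite value satisfies $k\leq0$. The polynomial $F(\zeta;h,0,k)$ is convex as a function of $\zeta^2$ and equals $k$ at $\zeta^2=1$. Thus the second inequality in \eqref{xizeta} forces $F(0)=1+h+k>0$. But then
\[
F(z;h,16,k)>z\,(z^3-10z+16)>0\qquad\mbox{for all }z>0,
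\]
which contradicts the first inequality in \eqref{xizeta}. In this example, therefore, Theorem \ref{thm_twist} covers all satellite tori of all energies.
\end{example}

For general parameters, we make no claim about satellite tori with $c\geq c_0$.

\section{Concave toric domains}
\label{sect_toric}

Let $f:[0,A]\to[0,\infty)$ be a continuous decreasing function with $f(0)>0$ and $f(A)=0$. It defines the {\it toric domain}
\[
X_f=\big\{(w_1,w_2)\in\mathbb C^2\;\big|\;\pi|w_1|^2\leq A,\ \ \pi|w_2|^2\leq f(\pi|w_1|^2)\big\},
\]
equipped with the standard symplectic form. The domain $X_f$ is called a {\it concave} toric domain if the function $f$ is convex \cite{CCFHR}. If $f$ is concave, then $X_f$ is a {\it convex} toric domain.

Denote by $\mathcal X_c$ the connected component of the set $\{K\leq0\}$ which contains the origin of the space of variables $(\mu,p_\mu,\nu,p_\nu)$. For $c<c_*$, its boundary is the Levi-Civita regularization of the component of $H^{-1}(c)$ around the centre $q=1$.

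\begin{theorem}
\label{thm_concave}
Let $m_1>0$, $m_2\geq0$, $\e>0$, and let $c<c_*$, where $c_*$ is given by \eqref{energies}. Then $\mathcal X_c$ is symplectomorphic to a toric domain $X_f$, where $f$ is smooth and satisfies $f'<0$ and $f''>0$ on the closed interval $[0,A]$.

In particular, for $m_1,m_2,\e>0$ and for every energy below the first critical value, each of the two regularized bounded components of the Lagrange problem bounds a concave toric domain.
\end{theorem}
{\it Proof.} The construction of the moment map, and the reduction of concavity to an inequality for the periods, follow \cite{Fra, Tang}. We include them since we need them for all parameters \eqref{signs}. By \eqref{K} and \eqref{hb}, we have $K=K_1+K_2-2m_1$, where
\begin{align*}
K_1&=\frac{p_\mu^2}2+\frac\e2\big(F(1;h,b_+,k)-F(\cosh\mu;h,b_+,k)\big),\\
K_2&=\frac{p_\nu^2}2+\frac\e2\big(F(\cos\nu;h,b_-,k)-F(1;h,b_-,k)\big).
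\end{align*}
These two functions do not depend on $k$.

By Lemmas \ref{lemma_subcritical} and \ref{lemma_roots}, the triple $(h,b_+,-b_-)$ is admissible. For this triple, $F'<0$ on $[1,s_3)$, while $F(1)=b_+-b_-=4m_1/\e$ and $F(s_3)<0$. Thus the potential in $K_1$ is even, has a nondegenerate minimum equal to zero at $\mu=0$, and has a positive derivative for $\mu>0$ until after it exceeds $2m_1$. The same is true of the potential in $K_2$. To see this, use the triple $(h,b_-,-b_+)$, for which $F'<0$ on $(s_2,1]$, $F(1)=-4m_1/\e$ and $F(s_2)>0$.

Hence, for small $\delta>0$ and $j=1,2$, the component $D_j$ of $\{K_j<2m_1+\delta\}$ containing the origin is an open disc. The only critical point of $K_j$ in $D_j$ is a nondegenerate minimum, and the other level sets are circles. The set $\{K_1+K_2\leq2m_1\}\cap(D_1\times D_2)$ is compact and connected, so it coincides with $\mathcal X_c$.

Let $I_j$ be the function on $D_j$ whose value at a point is the area enclosed by the level curve of $K_j$ through that point. For one degree of freedom, action-angle coordinates extend smoothly, as symplectic polar coordinates, over a nondegenerate minimum \cite{CV}. Thus there is a symplectomorphism $w_j$ from $D_j$ onto a round disc in $\mathbb C$ such that $\pi|w_j|^2=I_j$. On the boundary of $\mathcal X_c$ we have
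\[
K_1=\frac\e2(k+b_+),\qquad K_2=-\frac\e2(k+b_-),\qquad k\in[-b_+,-b_-].
\]
Since $I_j$ increases with $K_j$, the map $(w_1,w_2)$ sends $\mathcal X_c$ onto the domain $X_f$ for which the graph of $f$ is the curve $k\mapsto(I_1(k),I_2(k))$.

The derivative of the enclosed area with respect to the energy is the period. Therefore
\begin{equation}
\label{actions}
\frac{dI_1}{dk}=2\sqrt\e\;T(h,b_+,k),\qquad \frac{dI_2}{dk}=-2\sqrt\e\;T(h,b_-,k),\qquad I_1(-b_+)=I_2(-b_-)=0 .
\end{equation}
It follows that $f$ is smooth on $[0,A]$, where $A=I_1(-b_-)$, and that
\[
f'(I_1(k))=-W(k)<0,\qquad f''(I_1(k))=-\frac{1}{2\sqrt\e\;T(h,b_+,k)}\,\frac{dW}{dk}.
\]
The last expression is positive by Theorem \ref{thm_twist}. The statement about both components follows by exchanging the centres. $\Box$

\subsection{Symplectic embeddings}

We recall two results on concave toric domains. By \cite{CCFHR}, the Gromov width of a concave toric domain $X_f$ is the largest $r$ for which $X_f$ contains the ball $\{\pi|w_1|^2+\pi|w_2|^2\leq r\}$. By \cite{CG}, the interior of a concave toric domain embeds symplectically into the interior of a convex toric domain if and only if each ECH capacity of the first is at most the corresponding ECH capacity of the second. Theorem \ref{thm_concave} makes both results available for the Lagrange problem.

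\begin{corollary}
\label{cor_embeddings}
Let the assumptions of Theorem \ref{thm_concave} hold.
\begin{itemize}
\item[(i)] The ECH capacities are the only obstruction to a symplectic embedding of the interior of $\mathcal X_c$ into the interior of a convex toric domain, such as a ball or an ellipsoid.
\item[(ii)] The Gromov width of $\mathcal X_c$ equals $I_1(k_0)+I_2(k_0)$, with $I_1$ and $I_2$ given by \eqref{actions}. Here $k_0=-b_+$ if $W(-b_+)\leq1$, and $k_0=-b_-$ if $W(-b_-)\geq1$. In the remaining case, $k_0$ is the unique solution of $W(k)=1$.
\end{itemize}
\end{corollary}
{\it Proof.} Statement (i) follows from Theorem \ref{thm_concave} and \cite{CG}. By \cite{CCFHR}, the Gromov width is the minimum of $I_1+I_2$ over $k\in[-b_+,-b_-]$. By \eqref{actions}, the derivative of $I_1+I_2$ has the sign of $1-W(k)$. This function is strictly increasing by Theorem \ref{thm_twist}, which gives (ii). $\Box$

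\section{Forces of arbitrary sign at low energy}
\label{sect_signs}

In this section $m_1>0$, while $m_2$ and $\e$ are arbitrary real numbers. We do not divide by $\e$, and we work with the polynomial
\[
\tilde F(z)=\frac\e2(z^2-1)^2-a(z^2-1)+Mz+\kappa,\qquad a=-c-\frac\e2 .
\]
The separated equations are $p_\mu^2=2\tilde F(x)$ with $M=M_+$ and $p_\nu^2=-2\tilde F(y)$ with $M=M_-$, where $M_\pm=m_2\pm m_1$ and $\kappa\in[-M_+,-M_-]$. For $\e>0$ we have $\tilde F=\e F/2$ and $\kappa=\e k/2$.

If $a$ is large, then $\tilde F'<0$ on $[1/2,3/2]$ and $\tilde F(1/2)>0>\tilde F(3/2)$. The proof of Proposition \ref{prop_Abel} and the construction of the toric domain in Theorem \ref{thm_concave} then apply without change, with $z_3$ being the zero of $\tilde F$ in this interval. As before, $f''$ and $dW/d\kappa$ have opposite signs.

\begin{proposition}
\label{prop_low}
As $c\to-\infty$, uniformly in $\kappa\in[-M_+,-M_-]$,
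\begin{equation}
\label{low}
\frac{d}{d\kappa}\log W=-\frac{3\,m_1(m_2+\e)}{16\,|c|^3}+O(c^{-4}).
\end{equation}
Thus, for all sufficiently negative $c$, the domain $\mathcal X_c$ is symplectomorphic to a toric domain $X_f$ with $f''>0$ if $m_2+\e>0$, and with $f''<0$ if $m_2+\e<0$.
\end{proposition}
{\it Proof.} For large $a$, the only zero of $\tilde F$ in the disc $|z-1|\leq1/2$ is $z_3$, by Rouch\'e's theorem. We integrate $-1/\tilde F$ over the boundary of this disc and expand in powers of $1/a$. This gives the convergent series
\[
-\frac1{\tilde F'(z_3)}=\sum_{n\geq0}\frac{d_n}{a^{n+1}},\qquad
d_n=\underset{z=1}{\rm res}\;\frac{\big(\frac\e2(z^2-1)^2+Mz+\kappa\big)^n}{(z^2-1)^{n+1}} .
\]
The residues of $(z^2-1)^{-j}$ at $z=1$ are $\frac12,-\frac14,\frac3{16},-\frac5{32}$ for $j=1,2,3,4$. The residue of $z(z^2-1)^{-j}$ is $\frac12$ for $j=1$ and zero for $j>1$. Hence
\[
d_0=\frac12,\qquad d_1=-\frac\kappa4,\qquad d_2=\frac{3\kappa^2-M^2}{16}+\frac{\e(M+\kappa)}2,\qquad
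d_3=\frac{3\kappa M^2-5\kappa^3}{32}+\frac{3\e(M^2-\kappa^2)}8 .
\]
Let $\tilde T$ be the integral \eqref{T} for $\tilde F$. Termwise integration in \eqref{Abel} gives
\[
\tilde T=\frac\pi{2\sqrt a}\left(1+\frac{d_1}a+\frac{3d_2}{4a^2}+\frac{5d_3}{8a^3}+O(a^{-4})\right).
\]
The expression in parentheses is analytic in $(1/a,M,\kappa)$, so the expansion may be differentiated.

In $\log\tilde T$, the first terms involving both $M$ and $\kappa$ are of order $a^{-3}$. They come from $\frac58d_3-\frac34d_1d_2$, and their sum is
\[
\frac{3\,\kappa\,(M^2+2\e M)}{64\,a^3}.
\]
Since $W=\tilde T|_{M=M_-}/\,\tilde T|_{M=M_+}$, $M_+^2-M_-^2=4m_1m_2$ and $M_+-M_-=2m_1$, we obtain \eqref{low}. $\Box$

\begin{remark}
Proposition \ref{prop_low} shows that neither of the assumptions $m_2\geq0$ and $\e>0$ can simply be omitted from Theorems \ref{thm_twist} and \ref{thm_concave}. An attracting elastic force with $\e<-m_2$, or a repelling second centre with $m_2<-\e$, reverses the twist at low energy.
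\end{remark}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{Bibliography}

\bibitem{CCFHR} K. Choi, D. Cristofaro-Gardiner, D. Frenkel, M. Hutchings, V. G. B. Ramos, {\it Symplectic embeddings into four-dimensional concave toric domains}, J. Topol. 7 (2014), 1054-1076.

\bibitem{CV} Y. Colin de Verdi\`ere, J. Vey, {\it Le lemme de Morse isochore}, Topology 18 (1979), 283-293.

\bibitem{CG} D. Cristofaro-Gardiner, {\it Symplectic embeddings from concave toric domains into convex ones}, J. Differential Geom. 112 (2019), 199-232.

\bibitem{DM} H. R. Dullin, R. Montgomery, {\it Syzygies in the two center problem}, Nonlinearity 29 (2016), 1212-1237.

\bibitem{Fra} U. Frauenfelder, {\it The Stark problem as a concave toric domain}, Geom. Dedicata 217 (2023), Paper No. 10.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, {\it Inequalities}, 2nd ed., Cambridge University Press, 1952.

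\bibitem{Hilt} A. M. Hiltebeitel, {\it On the problem of two fixed centres and certain of its generalizations}, Amer. J. Math. 33 (1911), 337-362.

\bibitem{Lagrange} J.-L. Lagrange, {\it Recherches sur le mouvement d'un corps qui est attir\'e vers deux centres fixes}, Miscellanea Taurinensia 4 (1766-1769).

\bibitem{Moh} A. Mohebbi, {\it The special concave toric domain for the rotating Kepler problem}, arXiv:2108.04581.

\bibitem{Pin} G. Pinzari, {\it Proof of a conjecture by H. Dullin and R. Montgomery}, arXiv:2209.07097.

\bibitem{TZ} A. Takeuchi, L. Zhao, {\it Concave toric domains in Stark-type mechanical systems}, arXiv:2311.08912.

\bibitem{Tang} X. Tang, {\it The Lagrange problem from the viewpoint of toric geometry}, arXiv:2412.11089.

\end{thebibliography}

\end{document}
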